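\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cC{\mathcal{C}}

\begin{document}

\title[Aleksandrov estimates with Morrey drift]
{On Aleksandrov estimates for diffusion processes with Morrey drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's mixed norm estimates for potentials
of diffusion processes whose drift is small in a Morrey class.
Induction on scales replaces the method of continuity, one hitting
inequality replaces the preliminary theory of exit times, and the
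classical $L_d$ and $L_{d+1}$ estimates are derived from Brenier's
theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix an integer $d\ge2$ and a number $\delta\in(0,1)$. We write
$\bS_\delta$ for the symmetric $d\times d$ matrices with spectrum in
$[\delta,\delta^{-1}]$, and $w_s$ for a $d$-dimensional Wiener process
on a filtered probability space satisfying the usual conditions.

\begin{assumption}\label{as}
The functions $\sigma:\bR^{d+1}\to\bS_\delta$ and
$b:\bR^{d+1}\to\bR^d$ are smooth, and $b$ vanishes outside a compact
set.
\end{assumption}

This assumption is in force throughout. The equation
\begin{equation}\label{sde}
x_s=x+\int_0^s\sigma(z_u)\,dw_u+\int_0^s b(z_u)\,du,
\qquad z_s=(t+s,x_s),
\end{equation}
defines a strong Markov process $z_s$ in $\bR^{d+1}$. The symbols
$P_z$ and $E_z$ refer to the starting point $z=(t,x)$. The purpose of
this article is to give a simpler proof of the two main theorems of
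N.V.~Krylov's paper \cite{Kr21}, which estimate the potentials of
$z_s$.

Let $B_R(x)$ be the open ball in $\bR^d$ with center $x$ and radius
$R$, let $B_R=B_R(0)$, and let $\tau'_R=\inf\{s\ge0:x_s\notin B_R\}$.
The family of all cylinders $[t,t+R^2)\times B_R(x)$ is called $\cC_R$.
For $p,q\in[1,\infty]$ put
\[
\|f\|_{L_{p,q}}=
\begin{cases}
\big\|\,\|f(t,x)\|_{L_p(dx)}\big\|_{L_q(dt)}&\text{if }p\ge q,\\[3pt]
\big\|\,\|f(t,x)\|_{L_q(dt)}\big\|_{L_p(dx)}&\text{if }p\le q.
\end{cases}
\]
Theorem \ref{th:mixed} below produces a number
$d_0=d_0(d,\delta)\in(d/2,d)$. As in \cite{Kr21}, it comes from
Gehring's lemma, and its best value is not sought. We consider arbitrary
exponents such that
\begin{equation}\label{exp}
p,q,p_0,q_0\in[1,\infty],\qquad
\frac{d_0}{p}+\frac1q=\frac{d_0}{p_0}+\frac1{q_0}=1,
\end{equation}
and the Morrey condition
\begin{equation}\label{morrey}
\|bI_C\|_{L_{p_0,q_0}}\le\hat b\,R^{d/p_0+2/q_0-1}
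\quad\text{for all }C\in\cC_R .
\end{equation}

\begin{theorem}\label{th:global}
There are $\hat b,\hat N\in(0,\infty)$, depending only on $d$ and
$\delta$, with the following property. If \eqref{morrey} holds for all
$R>0$, then for all $R>0$, $x\in\bR^d$, and Borel $f\ge0$
\[
E_{0,x}\int_0^{\tau'_R}f(s,x_s)\,ds
\le\hat N R^{2-d/p-2/q}\|f\|_{L_{p,q}}.
\]
\end{theorem}

\begin{theorem}\label{th:local}
There are $\hat b,\hat N\in(0,\infty)$, depending only on $d$ and
$\delta$, with the following property. If $R_0\in(0,\infty)$ and
\eqref{morrey} holds for all $R\in(0,R_0]$, then for all $R>0$,
$x\in\bR^d$, and Borel $f\ge0$
\[
E_{0,x}\int_0^{\tau'_R}f(s,x_s)\,ds
\le\hat N e^{\hat NR/R_0}R_0^{2-d/p-2/q}\|f\|_{L_{p,q}}.
\]
\end{theorem}

\begin{remark}\label{rem}
These are Theorems 1.1 and 1.2 of \cite{Kr21}, endpoint exponents
included. Since $2-d/p-2/q=(2d_0-d)/p\in[0,1]$, the factor in Theorem
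\ref{th:local} is bounded in terms of $d,\delta,R,R_0$ alone, which is
what is asserted there.
\end{remark}

Estimates of this kind with $d$ in place of $d_0$ go back to
A.D.~Aleksandrov \cite{Al} in the elliptic case and to Krylov
\cite{Kr77,Kr86} in the parabolic case. Drifts in $L_{d+1}$ were
admitted by A.I.~Nazarov and N.N.~Ural'tseva \cite{NU}, and mixed norms
were reached by interpolation in \cite{Na}. E.B.~Fabes and D.W.~Stroock
\cite{FS} showed how to lower the exponent by combining a reverse
H\"older inequality for the Green's function with Gehring's lemma
\cite{Ge}. For bounded drifts see \cite{Ca,CKS}. An elliptic relative
of Theorem \ref{th:global} is derived in \cite{DK} from Morrey
estimates for fully nonlinear equations.

The proof in \cite{Kr21} quotes the $L_d$ and $L_{d+1}$ estimates from
\cite{Kr20} and adapts a series of results on exit times from
\cite{Kr21a}. It then proves two reverse H\"older inequalities and a
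local Gehring lemma for one-sided cylinders. All this is done assuming
that the expected integral of $|b|$ along the paths is small. That
assumption is removed at the end by the method of continuity for the
drifts $\lambda b$, which uses Girsanov's theorem and higher moments of
additive functionals. The theory was later reorganized in \cite{Kr23}
and in the book \cite{Kr26}. These accounts also quote the classical
estimates and proceed by way of exit times and a parabolic Gehring
lemma.

We keep the Fabes--Stroock method, Nazarov's interpolation, and
Krylov's idea of applying the resulting estimate to $f=|b|$. The
simplification comes mainly from running the process for a fixed time
$r^2$ instead of stopping it at the boundary of a cylinder. The
expected integral of $|b|$ then grows at most fourfold when $r$ is
doubled, so a short induction on $r$ replaces the method of continuity
(Lemma \ref{lem:ind}). One inequality, proved by Chebyshev's inequality
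and the strong Markov property (Lemma \ref{lem:hit}), gives both
reverse H\"older inequalities and also localizes the drift. The reverse
H\"older inequalities hold for concentric balls in the whole space, so
the simplest form of Gehring's lemma suffices.

We also prove the $L_d$ and $L_{d+1}$ estimates (Lemma \ref{lem:abp}).
Applying It\^o's formula to a convex function with prescribed Hessian
determinant is Krylov's method \cite{Kr77}. We get this function from
the Brenier map onto a ball, as is done for the isoperimetric
inequality \cite[Ch.~6]{Vi} and in \cite{Se}. For other links between
mass transport and maximum principles see \cite{Ko}. In place of a
parabolic Monge--Amp\`ere equation we use a telescoping sum, which is a
discrete form of the familiar differentiation of the Wasserstein
distance along a curve of measures \cite{AGS}. Apart from textbook
stochastic calculus and real analysis, the only result used without
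proof is the theorem of Brenier and McCann (Theorem \ref{th:BM}).

Section \ref{sec:aux} contains the estimates that are conditional on a
bound for the integral of $|b|$. Sections \ref{sec:global} and
\ref{sec:local} contain the proofs of the two theorems. For
completeness, Gehring's lemma is proved in Section \ref{sec:app}.

Outside Section \ref{sec:app}, the letter $N$ stands for positive
constants depending only on $d$ and $\delta$. It may change from line
to line unless it has an index. We write $|\Gamma|$ for Lebesgue
measure and $\fint_\Gamma$ for the average over $\Gamma$. The set
\[
Q_r(t,x)=[t-r^2/2,\,t+r^2/2]\times\bar B_r(x)
\]
is the closed ball of radius $r$ for the metric
$\max(|x-y|,\sqrt{2|t-s|})$ on $\bR^{d+1}$. It differs from a member of
$\cC_r$ by a null set.

\section{Auxiliary results}\label{sec:aux}

For $r>0$ and Borel $f\ge0$ on $\bR^{d+1}$ define
\[
U_r(f)=\sup_{z\in\bR^{d+1}}E_z\int_0^{r^2}f(z_s)\,ds,
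\qquad \beta(r)=r^{-1}U_r(|b|).
\]
Put $K=3+2\sqrt d/\delta$. If $\beta(r)\le1$, then \eqref{sde} and the
It\^o isometry give
\begin{equation}\label{move}
E_z|x_s-x_0|\le(\sqrt d/\delta+1)r=(K-1)r/2,\qquad 0\le s\le r^2.
\end{equation}

We will often use scaling. The process $r^{-1}x_{r^2s}$ solves an
equation of the form \eqref{sde} with coefficients $\sigma(r^2t,rx)$
and $rb(r^2t,rx)$. Its function $\beta$ is $R\mapsto\beta(rR)$, and
condition \eqref{morrey} for the new drift at radius $R$ is
\eqref{morrey} for $b$ at radius $rR$, with the same $\hat b$.

The following result is due to Brenier \cite{Br} and McCann \cite{Mc};
see Theorems 2.12 and 4.8 of \cite{Vi}.

\begin{theorem}\label{th:BM}
Let $\rho$ be a probability density on $\bR^d$ with finite second
moment. There is a convex function $\phi:\bR^d\to(-\infty,\infty]$
whose gradient $D\phi$ carries $\rho\,dy$ to the uniform distribution
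on $B_1$. Every such function satisfies $\det D^2\phi=|B_1|\rho$ almost
everywhere on $\{\rho>0\}$, where $D^2\phi$ is the density of the
absolutely continuous part of the Hessian.
\end{theorem}

We normalize $\phi$ in two ways. First, we replace it by the supremum
of its tangent planes with slopes in $B_1$. This preserves $D\phi$
almost everywhere on $\{\rho>0\}$ and makes $\phi$ finite and
$1$-Lipschitz on $\bR^d$. Next, the Legendre transform
$\phi^*(\xi)=\sup_y(\xi\cdot y-\phi(y))$ is integrable over $B_1$,
because $\phi^*(D\phi(y))=y\cdot D\phi(y)-\phi(y)$ is integrable
against $\rho$. We add a constant to $\phi$ so that
$\int_{B_1}\phi^*\,d\xi=0$, and call the result a \emph{Brenier
function} of $\rho$.

Two properties of Brenier functions are needed. The Hessian of $\phi$
is a nonnegative matrix-valued measure, so the inequality between the
arithmetic and geometric means gives
\begin{equation}\label{lap}
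\Delta\phi\ge d\,(|B_1|\rho)^{1/d}
\end{equation}
in the sense of distributions. Moreover, if $\tilde\phi$ is a Brenier
function of any other density, then
\begin{equation}\label{min}
\int\phi\rho\,dy\le\int\tilde\phi\rho\,dy .
\end{equation}
To see this, integrate
$\phi+\phi^*(D\phi)=y\cdot D\phi\le\tilde\phi+\tilde\phi^*(D\phi)$
against $\rho$. The starred terms contribute zero by the normalization.

The next lemma is a special case of Lemmas 4.1 and 4.2 of \cite{Kr20}.
We give an independent proof.

\begin{lemma}\label{lem:abp}
If $\beta(r)\le1$, then for Borel $f(t,x)\ge0$ and $h(x)\ge0$
\[
U_r(f)\le Nr^{d/(d+1)}\|f\|_{L_{d+1}(\bR^{d+1})},\qquad
U_r(h)\le Nr\|h\|_{L_d(\bR^d)}.
\]
\end{lemma}

\begin{proof}
By scaling and translation we may take $r=1$ and start the process at
time $0$. It is enough to treat continuous $f$ and $h$ with compact
support. Indeed, the estimates for such functions show that the
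corresponding occupation measures have densities bounded in the dual
spaces.

Take a probability density $\eta\in C_0^\infty(\bR^d)$ and put
$\rho_t(y)=E\eta(x_t-y)$. These are probability densities with finite
second moments, and $\rho_t(y)$ is continuous in $t$.

Let $\phi$ be a Brenier function of some density $\rho$. The function
$\psi=\phi*\eta$ is smooth and convex, $|D\psi|\le1$, and
$E\psi(x_t)=\int\phi\rho_t\,dy$. By convexity and \eqref{lap},
\[
\tfrac12\operatorname{tr}(\sigma^2D^2\psi)\ge\tfrac12\delta^2\Delta\psi
\ge c\,\rho^{1/d}*\eta,\qquad c=\tfrac12\delta^2d\,|B_1|^{1/d}.
\]
Hence It\^o's formula gives, for $0\le s<t\le1$,
\begin{equation}\label{ito}
c\int_s^t\!\!\int\rho^{1/d}\rho_u\,dy\,du
\le\int\phi\,(\rho_t-\rho_s)\,dy+E\int_s^t|b(z_u)|\,du .
\end{equation}
Also, by \eqref{move},
\begin{equation}\label{ends}
\int\phi\,(\rho_1-\rho_0)\,dy=E\big(\psi(x_1)-\psi(x_0)\big)\le K.
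\end{equation}
If $h\not\equiv0$, the choice $\rho=h^d/\|h\|_{L_d}^d$, $s=0$, $t=1$
yields
\begin{equation}\label{ell}
\int_0^1\!\!\int h\rho_u\,dy\,du\le N\|h\|_{L_d}.
\end{equation}

To estimate $f$ we transport the densities $\rho_t$ themselves. Fix $n$
and let $\phi_k$ be a Brenier function of $\rho_{k/n}$, $k=0,\dots,n$.
By \eqref{min} and \eqref{ends},
\begin{align*}
\sum_{k=1}^n\int\phi_k(\rho_{k/n}-\rho_{(k-1)/n})\,dy
&\le\sum_{k=1}^n\int(\phi_k\rho_{k/n}-\phi_{k-1}\rho_{(k-1)/n})\,dy\\
&=\int(\phi_n\rho_1-\phi_0\rho_0)\,dy\\
&\le\int\phi_0(\rho_1-\rho_0)\,dy\le K.
\end{align*}
Apply \eqref{ito} on $[(k-1)/n,k/n]$ with $\rho=\rho_{k/n}$ and sum
over $k$. This gives
\[
c\int_0^1\!\!\int\rho_{\lceil nu\rceil/n}^{1/d}\,\rho_u\,dy\,du\le K+1.
\]
As $n\to\infty$, Fatou's lemma shows that
$\int_0^1\!\int\rho_u^{(d+1)/d}\,dy\,du\le N$. By H\"older's
inequality,
\begin{equation}\label{par}
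\int_0^1\!\!\int f(u,y)\rho_u(y)\,dy\,du\le N\|f\|_{L_{d+1}}.
\end{equation}
Finally, let the support of $\eta$ shrink to the origin. The left-hand
sides of \eqref{ell} and \eqref{par} tend to $E\int_0^1h(x_u)\,du$ and
$E\int_0^1f(u,x_u)\,du$.
\end{proof}

For a given starting point, define a probability measure $\mu$ on
$\bR^{d+1}$ by
\[
\mu(f)=E\int_0^\infty e^{-s}f(z_s)\,ds .
\]
Since $E\int_0^1f(z_s)\,ds\le e\mu(f)$, a bound for $\mu(f)$ that is
uniform in the starting point gives a bound for $U_1(f)$.

The following lemma takes the place of the excursion argument in
Theorem 2.10 of \cite{Kr21}.

\begin{lemma}\label{lem:hit}
Let $r\le1$ and $\beta(r)\le1$. If a Borel $f\ge0$ vanishes outside
$Q_r(z)$, then
\[
\mu(f)\le2e\,r^{-2}\,U_r(f)\,\mu(Q_{Kr}(z)).
\]
\end{lemma}

\begin{proof}
Let $\gamma=\inf\{s\ge0:z_s\in Q_r(z)\}$. The process can be in
$Q_r(z)$ only for $s\in[\gamma,\gamma+r^2]$, so the strong Markov
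property gives
\[
\mu(f)\le U_r(f)\,Ee^{-\gamma}.
\]
Now start the process at any point of $Q_r(z)$ and fix $s\le r^2$. By
\eqref{move} and Chebyshev's inequality, $|x_s-x_0|\le(K-1)r$ with
probability at least $1/2$. On this event $z_s\in Q_{Kr}(z)$, because
$3r^2/2\le(Kr)^2/2$. Using the strong Markov property again, we get
\[
\mu(Q_{Kr}(z))\ge\frac12\,Ee^{-\gamma}\int_0^{r^2}e^{-s}\,ds
\ge\frac{r^2}{2e}\,Ee^{-\gamma}.
\]
Comparing the two displays proves the assertion.
\end{proof}

\begin{theorem}\label{th:mixed}
There is $d_0=d_0(d,\delta)\in(d/2,d)$ such that, if $\beta\le1$ on
$(0,R]$, then
\[
U_R(f)\le NR^{2-d/p-2/q}\|f\|_{L_{p,q}}
\]
for all Borel $f\ge0$ and all $p,q\in[1,\infty]$ with $d_0/p+1/q=1$.
\end{theorem}

\begin{proof}
By scaling we may take $R=1$.

\emph{Step 1. Reverse H\"older inequalities.}
Let $r\le1$. By Lemmas \ref{lem:abp} and \ref{lem:hit}, for $f\ge0$
vanishing outside $Q_r(z)$,
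\[
\mu(f)\le Nr^{-(d+2)/(d+1)}\|f\|_{L_{d+1}}\,\mu(Q_{Kr}(z)).
\]
Therefore $\mu$ has a density $G$, and by duality, for all
$z\in\bR^{d+1}$,
\begin{equation}\label{rh1}
\Big(\fint_{Q_r(z)}G^{(d+1)/d}\Big)^{d/(d+1)}\le N\fint_{Q_{Kr}(z)}G .
\end{equation}
If $h\ge0$ vanishes outside $B_r(x)$, the same two lemmas give
\[
\mu(hI_{Q_r(t,x)})\le Nr^{-1}\|h\|_{L_d}\,\mu(Q_{Kr}(t,x)).
\]
Integrate this over $t\in\bR$ and put $g(y)=\int_\bR G(s,y)\,ds$. We
obtain
\[
r^2\int hg\,dy\le Nr^{-1}\|h\|_{L_d}\,(Kr)^2\int_{B_{Kr}(x)}g\,dy ,
\]
so that, for all $x\in\bR^d$,
\begin{equation}\label{rh2}
\Big(\fint_{B_r(x)}g^{d/(d-1)}\Big)^{(d-1)/d}\le N\fint_{B_{Kr}(x)}g .
\end{equation}

\emph{Step 2. Choice of $d_0$.}
Both $G$ and $g$ are probability densities. By \eqref{rh1},
\eqref{rh2}, and Lemma \ref{lem:gehring}, there is
$\varepsilon=\varepsilon(d,\delta)>0$ such that their norms are at most
$N$ for all exponents from $1$ up to $(d+1)/d+\varepsilon$ and
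$d/(d-1)+\varepsilon$, respectively. Also, the time marginal of $\mu$
is a shifted standard exponential law. Thus, for $d_0\in(d/2,d)$ close
enough to $d$,
\begin{equation}\label{three}
\operatorname*{ess\,sup}_t\int G(t,y)\,dy\le1,\quad
\|G\|_{L_{(d_0+1)/d_0}}\le N,\quad
\|g\|_{L_{d_0/(d_0-1)}}\le N.
\end{equation}

\emph{Step 3. Mixed norms.}
Let $[G]_{p,q}$ be the mixed norm of $G$ with the exponents conjugate
to $p$ and $q$, the order of integration being the same as in
$\|\cdot\|_{L_{p,q}}$. H\"older's inequality gives
$\mu(f)\le[G]_{p,q}\|f\|_{L_{p,q}}$. The bounds \eqref{three} say that
$[G]_{p,q}\le N$ for
\[
(p,q)=(\infty,1),\quad(d_0+1,d_0+1),\quad(d_0,\infty).
\]
The admissible points $(1/p,1/q)$ form a segment whose ends correspond
to the first and third pairs. The second pair splits it into the parts
$p\ge q$ and $p\le q$, and on each part the order of integration is
fixed. Let $(1/p,1/q)$ be the convex combination, with weights $\theta$
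and $1-\theta$, of the ends $(1/p_i,1/q_i)$, $i=1,2$, of one part.
Apply H\"older's inequality to $G=G^\theta G^{1-\theta}$, first in the
inner integral and then in the outer one. The result is
\[
[G]_{p,q}\le[G]_{p_1,q_1}^{\theta}[G]_{p_2,q_2}^{1-\theta}\le N.
\]
Hence $\mu(f)\le N\|f\|_{L_{p,q}}$ for every starting point, as
required.
\end{proof}

\begin{corollary}\label{cor}
There is $N_1=N_1(d,\delta)$ such that, if $\beta\le1$ on $(0,R]$ and
\eqref{morrey} holds for this $R$, then $\beta(R)\le N_1\hat b$.
\end{corollary}

\begin{proof}
By scaling we may take $R=1$. Theorem \ref{th:mixed} with the exponents
$p_0,q_0$ gives $U_1(|b|I_{Q_1(z)})\le N\hat b$ for every $z$. By Lemma
\ref{lem:hit},
\[
\mu(|b|I_{Q_1(z)})\le N\hat b\,\mu(Q_K(z)).
\]
Integrating over $z\in\bR^{d+1}$ and using that $\mu$ has mass one, we
find $|Q_1(0)|\,\mu(|b|)\le N\hat b\,|Q_K(0)|$. This holds for every
starting point, so $\beta(1)=U_1(|b|)\le N_1\hat b$.
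\end{proof}

\section{Proof of Theorem \ref{th:global}}\label{sec:global}

We first remove the assumption on $\beta$.

\begin{lemma}\label{lem:ind}
Let $R_0\in(0,\infty)$ and $N_1\hat b\le1/2$. If \eqref{morrey} holds
for all $R\in(0,R_0]$, then $\beta\le N_1\hat b$ on $(0,R_0]$.
\end{lemma}

\begin{proof}
We have
\[
\beta(r)\le r\sup|b|,\qquad \beta(2r)\le2\beta(r).
\]
The second inequality follows from the Markov property on splitting
$[0,4r^2]$ into four equal intervals. By the first one, $\beta\le1$ on
$(0,2^{-n}R_0]$ for some $n$.

Suppose that $\beta\le1$ on $(0,r]$, where $r\le R_0$. Corollary
\ref{cor} improves this to $\beta\le N_1\hat b\le1/2$ on $(0,r]$, and
therefore $\beta\le1$ on $(0,2r]$. After $n$ such steps we have
$\beta\le1$ on $(0,R_0]$, and the corollary applies once more.
\end{proof}

Take $\hat b=1/(2N_1)$ in Theorem \ref{th:global}. Lemma \ref{lem:ind}
applies with every $R_0$, so $\beta\le1$ on $(0,\infty)$. By Lemma
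\ref{lem:abp} with $h=I_{B_R}$, for all $z$ and $r>0$,
\[
r^2P_z(\tau'_R>r^2)\le U_r(I_{B_R})\le N_2rR .
\]
Choose $r=2N_2R$. The Markov property gives
$P_z(\tau'_R>nr^2)\le2^{-n}$, and then
\begin{equation}\label{sum}
E_{0,x}\int_0^{\tau'_R}f(s,x_s)\,ds
\le U_r(f)\sum_{n=0}^\infty P_{0,x}(\tau'_R>nr^2)\le2U_r(f).
\end{equation}
By Theorem \ref{th:mixed}, the right-hand side is at most
$N(2N_2R)^{2-d/p-2/q}\|f\|_{L_{p,q}}$. The exponent lies in $[0,1]$ by
Remark \ref{rem}, so the resulting constant depends only on $d$ and
$\delta$. \qed

\section{Proof of Theorem \ref{th:local}}\label{sec:local}

By scaling we may take $R_0=1$. Define
$\kappa=\kappa(\delta)\in(0,1/2)$ by
\[
2\kappa=P\big(w^1_s\ge2\ \text{ for all }s\in[\delta^2,\delta^{-2}]\big)
\]
and take $\hat b=\kappa/N_1$. By Lemma \ref{lem:ind},
$\beta\le\kappa$ on $(0,1]$.

The martingale part of the first coordinate $x^1_s-x^1_0$ is a
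time-changed Wiener process, and its quadratic variation at $s=1$ lies
in $[\delta^2,\delta^{-2}]$. Its value at $s=1$ is therefore at least
$2$ with probability at least $2\kappa$. By Chebyshev's inequality,
$\int_0^1|b(z_s)|\,ds\ge1$ with probability at most $\kappa$. Hence
\[
P_z(x^1_1-x^1_0\ge1)\ge\kappa\quad\text{for all }z.
\]
Put $k=\lceil2R\rceil$. The process cannot make $k$ consecutive
increments of this kind without leaving $B_R$, so
$P_z(\tau'_R>k)\le1-\kappa^k$ for all $z$. By the Markov property,
\[
\sum_{n=0}^\infty P_z(\tau'_R>n)\le k\sum_{j=0}^\infty(1-\kappa^k)^j
=k\kappa^{-k}\le Ne^{NR}.
\]
To finish, use the first inequality in \eqref{sum} with $r=1$ and the
bound $U_1(f)\le N\|f\|_{L_{p,q}}$ from Theorem \ref{th:mixed}. \qed

\section{Appendix: Gehring's lemma in the whole space}\label{sec:app}

The result of this section and its proof are standard. The truncation
is Gehring's \cite{Ge}, and the choice of balls by a stopping radius is
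used, for instance, in \cite{KL}. We treat two cases at once: either
$V_r(z)=\bar B_r(z)$ in $\bR^d$ and $\nu=d$, or $V_r(z)=Q_r(z)$ in
$\bR^{d+1}$ and $\nu=d+2$. In both cases $V_r(z)$ is a metric ball of
measure $r^\nu|V_1(0)|$.

\begin{lemma}\label{lem:gehring}
Let $m>1$ and $A,K\ge1$. Let $F$ be a probability density such that
\begin{equation}\label{rh}
\Big(\fint_{V_r(z)}F^m\Big)^{1/m}\le A\fint_{V_{Kr}(z)}F
\end{equation}
for all $z$ and all $r\in(0,1]$. Then $\int F^{m+\varepsilon}\le N$,
where $\varepsilon>0$ and $N$ depend only on $d,m,A,K$.
\end{lemma}

\begin{proof}
Since $\int F=1$, inequality \eqref{rh} with $r=1$ implies
$\int_{V_1(z)}F^m\le N\int_{V_K(z)}F$. Integration over $z$ gives
$\int F^m\le N$. Define $\lambda_0$ by
$\lambda_0^m|V_1(0)|=\int F^m$ and take $\lambda>\lambda_0$.

For almost every $z$ with $F(z)>\lambda$, the continuous function
$r\mapsto\fint_{V_r(z)}F^m$ is greater than $\lambda^m$ for small $r$,
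by Lebesgue's differentiation theorem. It is less than $\lambda^m$ for
$r\ge1$. Let $r(z)\in(0,1)$ be the largest radius at which it equals
$\lambda^m$. By Vitali's covering lemma we can select disjoint balls
$V^i=V_{Kr(z_i)}(z_i)$ whose fivefold enlargements cover almost all of
$\{F>\lambda\}$. The maximality of $r(z_i)$ gives
\[
\int_{F>\lambda}F^m\le5^\nu\lambda^m\sum_i|V^i|.
\]
On the other hand, \eqref{rh} at the radius $r(z_i)$ gives
\[
\lambda|V^i|\le A\int_{V^i}F
\le A\int_{V^i\cap\{2AF>\lambda\}}F+\frac\lambda2|V^i|.
\]
Since the $V^i$ are disjoint, it follows that
\begin{equation}\label{level}
\int_{F>\lambda}F^m\le2\cdot5^\nu A\,\lambda^{m-1}\int_{2AF>\lambda}F,
\qquad\lambda>\lambda_0.
\end{equation}

For $\varepsilon\in(0,1]$ and $\Lambda\in(0,\infty)$ consider the
finite quantity
\[
J=\int F^m(F\wedge\Lambda)^\varepsilon
=\varepsilon\int_0^\Lambda\lambda^{\varepsilon-1}
\Big(\int_{F>\lambda}F^m\Big)d\lambda .
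\]
Split the last integral at $\lambda_0$ and use \eqref{level} and
Fubini's theorem:
\[
J\le\lambda_0^\varepsilon\int F^m
+\frac{2\cdot5^\nu A\,\varepsilon}{m-1}
\int F\,\big(2A(F\wedge\Lambda)\big)^{m-1+\varepsilon}
\le N+N_3\varepsilon J.
\]
Here $N$ and $N_3$ do not depend on $\varepsilon$ or $\Lambda$. For
$\varepsilon=\min(1,1/(2N_3))$ we get $J\le2N$, and the assertion
follows as $\Lambda\to\infty$.
\end{proof}

\end{document}
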